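# Diffusions with 2-admissible weights: solutions from every point and the sharp range of strong well-posedness for power weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shin and Trutnau solved the SDE of a degenerate elliptic form, from explicit starting points, for two special families of 2-admissible weights. We extend their weak existence theorems to all 2-admissible weights. We then settle strong solvability for the model weight $|x|^\alpha$. In every dimension $d\ge2$ and from every starting point, the equation $dX=dW+\frac\alpha2X|X|^{-2}dt$ has a pathwise unique strong solution if $\alpha>1-d$, and no solution otherwise. When the process starts at or hits the origin, strong solvability was previously known only for small $|\alpha|$.

## 1. Introduction

Let $d\ge2$. A locally integrable weight $\rho>0$ is *2-admissible* if $m=\rho\,dx$ is doubling and
$$\int_{B}|\varphi-\varphi_B|^2\,dm\le Kr^2\int_B|\nabla\varphi|^2\,dm$$
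for all smooth $\varphi$ and all balls $B$ of radius $r$, where $\varphi_B$ is the $m$-mean on $B$ (see [HK, Theorem 13.1]). Let $A$ be a measurable symmetric matrix field with
$$\lambda^{-1}\rho|\xi|^2\le\langle A\xi,\xi\rangle\le\lambda\rho|\xi|^2 .\tag{1}$$
Let $\mathcal E$ be the closure in $L^2(m)$ of $\frac12\int\langle A\nabla\varphi,\nabla\psi\rangle dx$ on $C_c^\infty$. The associated SDE is
$$X_t=x+\int_0^t\sigma(X_s)\,dW_s+\int_0^tb(X_s)\,ds,\qquad \sigma=(A/\rho)^{1/2},\quad b=\frac{\operatorname{div}A}{2\rho}.\tag{2}$$
A *solution* is defined for all $t\ge0$ and has an absolutely convergent drift integral. The letter $K$ denotes constants that may change from line to line.

### Known results

Shin and Trutnau [ST, Theorems 3.9, 3.14, 4.3] prove weak existence for (2) in three cases:

- $\rho=|x|^\alpha$, $-d<\alpha<2$, $d\ge3$, under $L^p$ conditions (HP3) on $\partial_ja_{ij}$, from every point;
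- $\rho=|x|^\alpha$, $\alpha\ge2$, $\partial_ja_{ij}\in L_{\rm loc}^{d/2+\varepsilon}$, from every $x\ne0$;
- $\rho$ an $A_2$-weight with $\log\rho,\ \partial_ja_{ij}\in L^\infty_{\rm loc}$, from every point.

See [Sh, LT] for related pointwise results. Using [Zh], they obtain strong existence and pathwise uniqueness [ST, Theorem 5.1] if in addition
$$\sigma\text{ is continuous and }\ |\nabla\sigma|,\,|b|\in L_{\rm loc}^{2(d+1)}(dx).\tag{3}$$
Condition (3) excludes every weight $|x|^\alpha$ with $\alpha\neq0$, because then $2b=\operatorname{div}\sigma^2+\alpha\sigma^2x/|x|^2$.

For $A=|x|^\alpha I$ the drift is the Hardy drift $\frac\alpha2x/|x|^2$. It lies outside the classes of Krylov–Röckner [KR] and Röckner–Zhao [RZ]. If $\alpha\ge2-d$ and $x\neq0$, the origin is never visited and uniqueness is elementary.

For the remaining cases, the best results I know are those of Krylov [Kr], Kinzebulatov–Madou [KM], Boutiah–Kinzebulatov [BK] and Luo–Zhao [LZ]. For this drift they require $d\ge3$ and $|\alpha|$ sufficiently small, and uniqueness is mostly stated among solutions obeying a Krylov estimate. For general critical drifts, weak well-posedness does not imply strong existence [LZ].

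For $d=2$ and $\alpha<0$ the equation describes two Keller–Segel particles. Weak existence and uniqueness in law are due to Fournier–Jourdain [FJ]. Tardy [Ta] treats uniqueness in law for $N$ particles, and records that strong existence is known only for very weak attraction.

### New results

**Theorem 1.** *Let $\rho$ be any 2-admissible weight. Assume (1), and that the distributional divergence $\operatorname{div}A$ is in $L^1_{\rm loc}(dx)$. Then $\mathcal E$ has an associated conservative Feller diffusion $(\mathbb P_x)_{x\in\mathbb R^d}$ with a continuous transition density. For every $x$:*

*(a) There is a $\mathbb P_x$-Brownian motion $W$ such that, almost surely, $\int_\varepsilon^t|b(X_s)|ds<\infty$ for all $0<\varepsilon<t$ and*
$$X_t=x+\int_0^t\sigma(X_s)\,dW_s+\lim_{\varepsilon\downarrow0}\int_\varepsilon^tb(X_s)\,ds .$$

*(b) We have $\mathbb E_x\int_0^1(|b|1_{B_1(x)})(X_s)\,ds<\infty$ if and only if*
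$$\int_0^1\frac{r}{m(B_r(x))}\int_{B_r(x)}|\operatorname{div}A|\,dy\,dr<\infty .\tag{4}$$
*In that case $X$ is a weak solution of (2).*

Theorem 1 contains the three weak existence theorems of [ST], as checked in Section 2. The main result is the next one.

**Theorem 2.** *Let $d\ge2$ and $x\in\mathbb R^d$, and let $v$ be a bounded Lipschitz vector field. Consider*
$$dX_t=dW_t+\frac\alpha2\frac{X_t}{|X_t|^2}1_{\{X_t\neq0\}}\,dt+v(X_t)\,dt,\qquad X_0=x.\tag{5}$$
*If $\alpha>1-d$, there is a strong solution, and pathwise uniqueness holds among all weak solutions. If $\alpha\le1-d$, there is no weak solution.*

Non-existence is the familiar Bessel obstruction (compare [FJ]) and is included to show sharpness. The new assertion is strong existence and unconditional pathwise uniqueness on the whole range $\alpha>1-d$. This includes $1-d<\alpha<2-d$, where the process returns to the singularity infinitely often.

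For example, consider the planar two-particle Keller–Segel system
$$dX^i=\sqrt2\,dB^i-\frac\chi{4\pi}\frac{X^i-X^j}{|X^i-X^j|^2}\,dt,\qquad\{i,j\}=\{1,2\}.$$
The sum $X^1+X^2$ has no drift, and $(X^1-X^2)/2$ solves (5) with $\alpha=-\chi/4\pi$. So the system is strongly well posed exactly when $\chi<4\pi$.

**Corollary 3.** *In the setting of Theorem 1, let $\Sigma$ be a locally finite set. Suppose that near each $x_i\in\Sigma$ we have $A=\rho I$ and $\rho=|x-x_i|^{\alpha_i}\exp\phi_i$, with $\alpha_i>1-d$ and $\phi_i\in C^{1,1}$. Suppose that (3) holds locally on $\mathbb R^d\setminus\Sigma$, and that (4) holds at each point of this set. Then, from every starting point, (2) has a pathwise unique, non-exploding strong solution.*

The case $\Sigma=\emptyset$ already contains [ST, Theorem 5.1]. We make no uniqueness claim in the generality of Theorem 1, or for principal-value versions of (5) with $\alpha\le1-d$.

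Theorem 2 is proved by constructing explicit superharmonic functions for the two-point motion. The use of harmonic coordinates goes back to Zvonkin [Zv]. Two-point Lyapunov functions with angular corrections are familiar from Baxendale–Stroock [BS].

## 2. Proof of Theorem 1

**The process.** Let $\varphi$ be continuous, locally in the domain of $\mathcal E$, with $\langle A\nabla\varphi,\nabla\varphi\rangle\le\rho$. By the Poincaré inequality, its mean oscillation on any ball of radius $r$ is at most $Kr$. The standard telescoping over dyadic balls gives $|\varphi(x)-\varphi(y)|\le K|x-y|$. Thus the intrinsic distance is at most $K|x-y|$. Linear test functions give the reverse bound. So the extra hypothesis (HP2) of [ST] is unnecessary.

Doubling and the Poincaré inequality now hold for intrinsic balls, as in [ST, Section 2]. By Sturm's theorems [St], $\mathcal E$ is conservative and has a continuous heat kernel satisfying
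$$\frac{\exp(-K|x-y|^2/t)}{K\,m(B_{\sqrt t}(x))}\le p_t(x,y)\le\frac{K\exp(-|x-y|^2/(Kt))}{m(B_{\sqrt t}(x))}.\tag{6}$$
By continuity, the semigroup identity and $P_t1=1$ hold everywhere. Doubling and (6) give the Feller property and $\int|x-y|^4p_t(x,y)\,m(dy)\le Kt^2$. Kolmogorov's criterion then gives continuous paths from every point.

**Part (a).** The functions $p_s(x,\cdot)$, $s\ge\varepsilon$, are uniformly bounded, and $b\in L^1_{\rm loc}(m)$. Since paths are locally bounded, $\int_\varepsilon^t|b(X_s)|ds<\infty$ a.s.

For $\varphi\in C_c^\infty$ put $\mathcal A\varphi=\frac12\operatorname{tr}(\sigma^2\nabla^2\varphi)+b\cdot\nabla\varphi\in L^1(m)$. Then $\mathcal E(\varphi,\psi)=-\int\psi\,\mathcal A\varphi\,dm$ for $\psi\in C_c^\infty$. By approximation and smooth truncation, this extends to all bounded $\psi$ in the form domain. Taking $\psi=P_s\psi_0$ with $\psi_0\in C_c^\infty$ and integrating in $s$ gives
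$$P_t\varphi-\varphi=\int_0^tP_s\mathcal A\varphi\,ds\qquad m\text{-a.e.}$$
The law of $X_s$ is absolutely continuous for $s>0$. Hence $\varphi(X_t)-\int_\varepsilon^t\mathcal A\varphi(X_s)ds$, $t\ge\varepsilon$, is a $\mathbb P_x$-martingale.

Apply this to localized coordinates and their products. It follows that
$$M^\varepsilon_t=X_t-X_\varepsilon-\int_\varepsilon^tb(X_s)\,ds\qquad(M_t^\varepsilon=0\text{ for }t\le\varepsilon)$$
is a continuous local martingale with covariation $\int_\varepsilon^t\sigma^2(X_s)ds$. As $\sigma$ is bounded, it is a martingale, and $\mathbb E_x\sup_t|M^\varepsilon_t-M_t^{\varepsilon'}|^2\le K\varepsilon$ for $\varepsilon'<\varepsilon$.

So $M^\varepsilon$ converges to a continuous martingale $M$ with covariation $\int_0^t\sigma^2(X_s)ds$, and $M_t-M_\varepsilon=M_t^\varepsilon$ for $t\ge\varepsilon$. Letting $\varepsilon\downarrow0$ proves (a), with $W=\int\sigma^{-1}(X)\,dM$.

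**Part (b).** For $|x-y|<1$, doubling and (6) give
$$K^{-1}\int_{|x-y|}^1\frac{r\,dr}{m(B_r(x))}\le\int_0^1p_t(x,y)\,dt\le K\int_{|x-y|}^2\frac{r\,dr}{m(B_r(x))}.$$
Integrate against $|b|\,dm=\frac12|\operatorname{div}A|\,dy$ and use Tonelli's theorem. This proves the equivalence. Since $X$ stays in $B_1(x)$ for a positive time, (4) makes the drift integral absolutely convergent. ∎

**Comparison with [ST].** Condition (4) holds at $x$ if, near $x$, $\log\rho$ is bounded and $\operatorname{div}A\in L^p$ with $p>d/2$. For $\rho=|y|^\alpha$ and $x=0$, it reads
$$\int_{|y|<1}|\operatorname{div}A(y)|\int_{|y|}^1r^{1-d-\alpha}\,dr\,dy<\infty .$$
This follows from Hölder's inequality in each case of (HP3). All three cases listed in Section 1 are therefore covered.

Moreover, (4) holds everywhere if $A=|x|^\alpha\tilde A$ satisfies (1) with $\rho=|x|^\alpha$, where $\alpha>1-d$ and $|\nabla\tilde A|\le K/|x|$. This includes $d=2$, and the starting point $0$ when $\alpha\ge2$.

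## 3. Preliminaries for Theorem 2

The case $\alpha=0$ is classical, so let $\alpha\ne0$. Put
$$\delta=d+\alpha,\qquad n=d-1 .$$
By the occupation formula for its first coordinate, any solution of (5) spends zero time at $0$. Hence $\int_0^T|X_t|^{-1}dt<\infty$ a.s.

Itô's formula for $(|x|^2+\varepsilon)^{1/2}$ and dominated convergence give
$$|X_1|\le|x|+B_1+\frac{\delta-1}2\int_0^1\frac{dt}{|X_t|}+\|v\|_\infty$$
for a real Brownian motion $B$. If $\delta\le1$, the right side is negative with positive probability. This proves non-existence.

From now on $\delta>1$. Weak existence follows from Theorem 1 with $A=|x|^\alpha I$ and Girsanov's theorem. By the Yamada–Watanabe theorem, it remains to prove pathwise uniqueness.

### Radial estimates

On $[0,T]$, a Girsanov transformation removes $v$. Its density and the inverse density have all moments. Under the new measure, $|X|$ is a Bessel process of dimension $\delta$ [RY, Chapter XI]. We obtain two facts.

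**(R1)** If $\delta\ge2$, then $X_t\ne0$ for all $t>0$. If also $x=0$, the variables $|X_t|/\sqrt t$, $0<t\le1$, are tight in $(0,\infty)$.

**(R2)** If $\delta<2$, then $\mathbb E\int_0^T1_{\{|X_t|\le\varepsilon\}}dt\le K\varepsilon^\delta$.

To check (R2), note that a Bessel process with any starting point lies in $[0,\varepsilon]$ at time $t$ with probability at most $K\varepsilon^\delta t^{-\delta/2}$. By the Markov property, the occupation time has second moment at most $K\varepsilon^{2\delta}$. Cauchy–Schwarz now gives (R2) under the original measure.

### Two solutions

Let $X,X'$ solve (5) on the same filtered space, with the same $W$ and the same starting point. For $(x,y)\in\mathbb R^{2d}$ write $r=|x|$ and $s=|y|$, and use the same letters along $(X,X')$. The difference $X-X'$ is absolutely continuous, with derivative bounded by $K(1+(rs)^{-1})|X-X'|$. Gronwall's lemma, applied forwards and backwards, shows that
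$$\{t:X_t=X_t'\ne0\}\ \text{ is relatively open in }[0,\infty).\tag{7}$$

Put $D=\nabla_x+\nabla_y$. The generator of the pair is $L_v=L+v(x)\cdot\nabla_x+v(y)\cdot\nabla_y$, where
$$L=\frac12D\cdot D+\frac\alpha2\Big(\frac x{r^2}\cdot\nabla_x+\frac y{s^2}\cdot\nabla_y\Big).$$
The functions $V$ constructed below satisfy, for $x\ne y$ and $rs>0$,
$$|DV|\le K\Big(\frac1r+\frac1s\Big)V,\qquad|\nabla_yV|\le K\Big(\frac1{|x-y|}+\frac1s\Big)V.\tag{8}$$
Since $L_v-L=v(x)\cdot D+(v(y)-v(x))\cdot\nabla_y$, this implies
$$L_vV\le LV+K_0(1+r^{-1}+s^{-1})V.\tag{9}$$
We absorb the last term with the strictly positive factor
$$M_t=\exp\Big(-K_0\int_0^t(1+r^{-1}+s^{-1})\,dt'\Big).$$

### Coordinates

Set
$$\ell=\log(rs),\qquad\tau=\log(r/s),\qquad u=\cosh\tau,\qquad w=\frac{x\cdot y}{rs}.$$
Thus $|x-y|^2=2rs(u-w)$. Direct differentiation gives
$$rsL\ell=(\delta-2)u,\qquad rsL\tau=-(\delta-2)\sinh\tau,\qquad rsLw=-nuw+n-1+w^2,$$
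$$rs|D\ell|^2=2(u+w),\qquad rs|D\tau|^2=2(u-w),\qquad rs|Dw|^2=2(1-w^2)(u-w),$$
$$rs\,D\ell\cdot D\tau=-2\sinh\tau,\qquad rs\,D\ell\cdot Dw=2(1-w^2),\qquad D\tau\cdot Dw=0 .$$
Therefore, for $g\in\mathbb R$ and $F=F(\tau,w)$,
$$\begin{aligned}(rs)^{1-g}L\big((rs)^gF\big)={}&(u-w)\big[F_{\tau\tau}+(1-w^2)F_{ww}-nwF_w-g^2F\big]\\&+(n-1+2g)(1-w^2)F_w+(\delta-2+2g)(guF-\sinh\tau\,F_\tau).\end{aligned}\tag{10}$$

## 4. Uniqueness for $\delta\ge2$

By (R1) and (7), only the starting point $0$ needs attention. Since $\alpha\ne0$, either $\delta>2$, or $\delta=2$ and $n\ge2$. Put
$$\kappa=\frac1n,\qquad Q=u-1+\kappa(1-w),\qquad\zeta=\frac{r-s}{|x-y|},\qquad z=\zeta^2=\frac{u-1}{u-w}\in[0,1].$$
Formula (10) with $g=0$ gives
$$rsL\log Q=-\frac{(1-\kappa)(u-1)(1-w)\,[u-w+(1-\kappa)(1+w)]}{Q^2}-(\delta-2)\frac{u^2-1}Q .$$
As $Q\le u-w$, it follows that
$$rsL\log Q\le-(u+1)\big[(1-\kappa)^2z(1-z)+(\delta-2)z\big].\tag{11}$$

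Next, $D|x-y|=0$, $rs|D\zeta|^2=1-z$, and $rsL\zeta=-\frac\zeta2[n+\alpha(u+1)(1-z)]$. Hence
$$\begin{aligned}rsL\big(z(1-z)\big)&=(1-z)(1-6z)-z(1-2z)[n+\alpha(u+1)(1-z)]\\&\ge1-(6+2n+|\alpha|)(u+1)z(1-z).\end{aligned}\tag{12}$$

For $\epsilon\in(0,1)$ and $q>0$ let
$$\Psi=\log Q-\epsilon z(1-z)+q\ell=\log\frac{|x-y|^2}2+\log(\kappa+(1-\kappa)z)-\epsilon z(1-z)+(q-1)\ell .$$
The second expression shows that $rs|D\Psi|^2\le K(1+(q-1)^2u)$. We choose the parameters using (11) and (12).

- If $\delta=2$, take $q=1$ and $\epsilon$ small. Then $rsL\Psi\le-\epsilon$.
- If $\delta>2$, use $z(u+1)\ge u-1$. For small $\epsilon$ we get $rsL\Psi\le-\epsilon-\frac{\delta-2}2(u-1)+q(\delta-2)u$. For small $q$ this is at most $-u/K$.

In both cases $|D\Psi|^2\le-KL\Psi$. So for small $p>0$, the function $V=\exp(p\Psi)$ satisfies $LV\le0$. It also satisfies (8), and $V\le(2u)^p(rs)^{pq}$.

Let $\Gamma$ be the event $\{X\not\equiv X'\}$. By (R1) and (7), on $\Gamma$ we have $X_t\ne X'_t$ for all $t>0$. In particular, $\Gamma=\{X_\varepsilon\ne X'_\varepsilon\}$ a.s. for each $\varepsilon\in(0,1)$. By (9), the process $1_\Gamma M_tV(X_t,X_t')$, $t\ge\varepsilon$, is a nonnegative local supermartingale. Hence
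$$\mathbb E\big[1\wedge M_1V(X_1,X_1');\Gamma\big]\le\mathbb E\big[1\wedge V(X_\varepsilon,X'_\varepsilon);\Gamma\big].$$
By (R1), $u_\varepsilon$ is tight as $\varepsilon\downarrow0$, while $r_\varepsilon s_\varepsilon\to0$. The right side therefore tends to $0$, and $\mathbb P(\Gamma)=0$. ∎

## 5. A superharmonic function for $1<\delta<2$

Write $R=(r^2+s^2)^{1/2}$.

**Proposition 4.** *Let $1<\delta<2$. There is a continuous function $V\ge0$ on $\mathbb R^{2d}$, homogeneous of degree $2-\delta$ and vanishing exactly on the diagonal. Off the diagonal it has the following properties.*

1. *$V$ is $C^1$ and is smooth where $rs>0$. Its second derivatives are locally $O(r^{-1}+s^{-1})$.*
2. *$|DV|\le KV/R$ and $|\nabla V|\le KV/|x-y|$.*
3. *$LV<0$ wherever $rs>0$.*

### 5.1 A first approximation

Take $g=1-\delta/2\in(0,\frac12)$ and $a=n-1+2g\in(0,n)$. By (10), $L((rs)^gF)=(rs)^{g-1}(u-w)\mathcal LF$, where
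$$\mathcal LF=F_{\tau\tau}+(1-w^2)F_{ww}-nwF_w+a\frac{1-w^2}{u-w}F_w-g^2F .$$
The diagonal corresponds to $(\tau,w)=(0,1)$, and this point is excluded below.

Let $\beta>1$ solve $\beta^2-2g\beta=n$. This is the exponent for which $h(x)=|x|^{\beta-1}x$ satisfies $Lh=0$. Put
$$k=g/\beta,\qquad\gamma=1/\beta,\qquad\nu=n\gamma^2=1-2k,\qquad\varepsilon_0=k(\beta-1)^2 .$$
With $c=\cosh\beta\tau$, define
$$P=c-w,\quad J=\frac P{u-w},\quad Z=\frac{c-1}P,\quad Y=1-Z,\quad e=\frac{1+w}{c+1},\quad f=1-e .$$
Then $Z,Y,e,f\in[0,1]$, $f>0$, and
$$\frac{c^2-1}{P^2}=\frac Zf,\qquad\frac{1-w^2}{P^2}=\frac{eY}f,\qquad\frac cP=\frac{1+Zf}{2f},\qquad\frac wP=\frac{e-Yf}{2f}.\tag{13}$$
Since $c-1\ge\beta^2(u-1)$,
$$J\ge J_0:=(Y+\gamma^2Z)^{-1},\qquad\text{that is,}\qquad J-1\ge(1-\gamma^2)ZJ.\tag{14}$$

Using $n=(1-2k)\beta^2$, we have the identity
$$P(\beta^2c+nw)-(1-k)\big[\beta^2(c^2-1)+1-w^2\big]-k\beta^2P^2=(1-k)(\beta^2-1)(1-w^2).$$
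Also $(1-k)(\beta^2-1)=a+\varepsilon_0$. Together these give
$$\mathcal LP^k=kP^k\,\frac{eY}f\,\big[\varepsilon_0-a(J-1)\big].\tag{15}$$
This has the right sign except where $Z$ is small. We now correct it there.

### 5.2 The correction

Set
$$F=P^k(1-\eta C),\qquad C=e(Z-Z^4),\qquad\eta=2.002\,k\varepsilon_0/\beta^2 .$$
All decimals in this paper are exact numbers. Since $k\le\gamma/2$, we have $\eta=2.002\,k^2(1-\gamma)^2\le2.002/64$. Also $0\le C\le0.473$. Hence $0\le\eta C\le0.015$.

Put $\omega=aJ-2k$. Then $\mathcal L(P^kC)=C\,\mathcal LP^k+P^k\,\mathcal TC$, where in the variables $(c,w)$
$$\mathcal T=\beta^2\Big[(c^2-1)\partial_c^2+\Big(c+2k\frac{c^2-1}P\Big)\partial_c\Big]+(1-w^2)\partial_w^2+\Big(\omega\frac{1-w^2}P-nw\Big)\partial_w .$$
Write $\langle\varphi,\psi\rangle=\beta^2(c^2-1)\varphi_c\psi_c+(1-w^2)\varphi_w\psi_w$. We have $Z_c=Y/P$, $Z_w=Z/P$, $e_c=-e/(c+1)$ and $e_w=1/(c+1)$. Using (13) and $2k\beta^2=\beta^2-n$, we find
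$$\begin{aligned}2\mathcal Te&=\beta^2e(3Zf-1-2Z)+n(Yf-e+2eZ)+2\omega eY,\\2f\,\mathcal TZ&=\beta^2Y(1-2Z+Zf)+nZ(Yf-e-2Y)+(4+2\omega)eYZ,\\f\langle Z,Z\rangle&=ZY(\beta^2Y+eZ),\qquad\langle e,Z\rangle=(1-\beta^2)eYZ .\end{aligned}$$
The chain rule reads
$$\mathcal TC=(Z-Z^4)\mathcal Te+(1-4Z^3)\big(e\,\mathcal TZ+2\langle e,Z\rangle\big)-12eZ^2\langle Z,Z\rangle .$$
For $eY>0$ this gives
$$2f\,\mathcal TC=eY\big\{\beta^2+Z(\beta^2S_1+nS_2+S_3+\omega S_4)\big\},\tag{16}$$
where
$$\begin{aligned}S_1&=-2-28Z^2+32Z^3-f(4+3Z+3Z^2-10Z^3)+3f^2(Z+Z^2+Z^3),\\S_2&=(1-Z^3)\frac{f^2}e+\frac{3eZ^3}Y-3-Z-Z^2+8Z^3+f(1+2Z+2Z^2-2Z^3),\\S_3&=4-16Z^3-24eZ^3,\\S_4&=2-2Z^3-6eZ^3 .\end{aligned}$$

Since $a\gamma^2=(1-\gamma)(\nu+\gamma)$, we may define
$$\Lambda=\frac{a(1-\gamma^2)}{\nu\varepsilon_0}=\frac{2(1+\gamma)(\nu+\gamma)}{\nu(1-\nu)},\qquad\Theta=\frac{S_1}\nu+S_2+\frac{S_3+\omega S_4}n+0.984\,\Lambda J .$$
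Combining (14)–(16) with $1-\eta C\ge0.985>1.001\cdot0.984$ yields
$$\frac{f\,\mathcal LF}{eYP^k}\le-0.001\,k\varepsilon_0-\frac{\eta nZ}2\,\Theta .\tag{17}$$

### 5.3 Nonnegativity of $\Theta$

All dimensions and all $g$ reduce to one inequality without parameters.

**Lemma 5.** *For $0\le Z\le1$, $0\le f<1$ and $e=1-f$, let*
$$\Xi=(1-Z^3)\frac{f^2}e+12.15+12.2Z+3.5Z^2-27Z^3+f(1+2Z+2Z^2+17Z^3).$$
*Then $\Xi\ge0$ and $2.62\,S_1+\Xi\ge0$.*

*Proof.* The first claim holds because $12.15+12.2+3.5>27$. For the second,
$$\begin{aligned}2.62\,S_1+\Xi={}&6.91+12.2Z-69.86Z^2+56.84Z^3-f(9.48+5.86Z+5.86Z^2-43.2Z^3)\\&+7.86(Z+Z^2+Z^3)f^2+(1-Z^3)f^2/e .\end{aligned}$$
Use the tangent-line bounds
$$f^2\ge\max_{\mu\in\{0,\,1/3,\,2/3\}}(2\mu f-\mu^2),\qquad\frac{f^2}e\ge\max_{\mu\in\{0,\,2/5,\,8/5\}}(2\mu f-\mu^2e).$$
Both minorants are piecewise linear in $f$, with nodes $0,\frac16,\frac12,1$. Their values at the nodes are $0,0,\frac29,\frac89$ and $0,0,\frac8{25},\frac{16}5$ respectively. It therefore suffices to check the four nodes.

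At each node we get a cubic in $Z$. We bound it below by a quadratic, using $Z^3\ge2z_0Z^2-z_0^2Z$. All coefficients in the table are rounded down.

| $f$ | cubic | $z_0$ | quadratic minorant |
|---|---|---|---|
| $0$ | $6.91+12.20Z-69.86Z^2+56.84Z^3$ | $0.72$ | $6.91-17.27Z+11.98Z^2$ |
| $1/6$ | $5.33+11.22Z-70.84Z^2+64.04Z^3$ | $0.65$ | $5.33-15.84Z+12.41Z^2$ |
| $1/2$ | $2.49+11.01Z-71.05Z^2+79.86Z^3$ | $1/2$ | $2.49-8.96Z+8.81Z^2$ |
| $1$ | $0.63+13.32Z-68.74Z^2+103.82Z^3$ | $1/3$ | $0.63+1.78Z+0.47Z^2$ |

The first three quadratics have negative discriminant. The last has positive coefficients. ∎

**Lemma 6.** *$\Theta\ge0$ whenever $eY>0$.*

*Proof.* Since $\nu=1-2g\gamma$, we have $\nu+\gamma\ge1$. Therefore
$$\Lambda\ge\frac{2(2-\nu)}{\nu(1-\nu)}\ge2(1+\sqrt2)^2>11.6 .$$
Let $G=(8Z^3-2)_+\le6$, so that $S_4\ge-eG$. We will use
$$\frac{3Z^3}Y-2G\ge5Z^3-0.04,\qquad\frac{3Z^3}Y\ge3.5\,G.\tag{18}$$
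These follow from $1/Y\ge\max(4Z,\,16Z-8)$ and the elementary bounds
$$Z^3(5-12Z)\le0.04,\qquad Z^3(45-48Z)\le4,\qquad Z^3(52-48Z)\le7 .$$
The three maxima are attained at $Z=5/16$, $45/64$ and $13/16$.

*Case $n=1$.* Here $\nu=\gamma^2$, so $\gamma\ge(\sqrt5-1)/2$ and $1/\nu\le2.62$. Moreover,
$$\Lambda=\frac{2(1+\gamma)}{\gamma(1-\gamma)}\ge13.7,\qquad\frac\Lambda{\gamma^2}\ge32.9 .$$
The first function is increasing on this range. The second is minimal at $\gamma=(\sqrt{10}-1)/3$. Hence
$$0.984\,\Lambda J_0\ge\frac{13.48}{1-7Z/12}\ge11.19+13.2Z+4.5Z^2 .\tag{19}$$
The last step is Taylor's formula at $Z=0.6$, since the second derivative exceeds $9$ on $[0,1]$.

The coefficient of $J$ in $\Theta$ is $0.984\Lambda+aS_4>0$, so we may replace $J$ by $J_0$. Then $\omega=2g(J_0-\gamma)$ lies in $[0,\gamma^{-2}-\gamma]\subset[0,2]$, and so $\omega S_4\ge-2eG$. The first inequality of (18) and (19) now give $\Theta\ge S_1/\nu+\Xi$. This is nonnegative by Lemma 5.

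*Case $n\ge2$.* Here $\gamma^2\le\nu/2$. Together with $\nu+\gamma\ge1$, this forces $\nu\ge\frac12$.

We also have $\Lambda/\gamma^2\ge40$. For $\gamma\le\frac12$ this follows from $\Lambda>11.6$. For $\gamma\ge\frac12$ it follows from $\Lambda/\gamma^2\ge6/(\nu^2(1-\nu))\ge81/2$. Consequently $\Lambda J\ge11.6/(1-0.71Z)$.

Since $0\le\omega-(n-1)\le nJ$,
$$\frac{S_3+\omega S_4}n\ge\frac{S_3+(n-1)S_4}n-eGJ\ge2-9Z^3-15eZ^3-eGJ .$$
Furthermore,
$$\begin{aligned}0.984\,\Lambda J-eGJ&\ge\Lambda J\Big(0.984-\frac{eG}{11.6}\Big)\ge\frac{11.4-eG}{1-0.71Z}\\&\ge11.4+8Z+5.7Z^2+4Z^3-3.5\,eG .\end{aligned}$$
Adding $S_2$ and using the second inequality of (18), we get
$$\Theta-\frac{S_1}\nu\ge(1-Z^3)\frac{f^2}e+10.4+7Z+4.7Z^2-12Z^3+f(1+2Z+2Z^2+13Z^3).$$
The right side exceeds $0.77\,\Xi$ by at least $1-2.4Z+2Z^2>0$. As $1/\nu\le2<0.77\cdot2.62$, Lemma 5 gives $\Theta\ge0$. ∎

### 5.4 Proof of Proposition 4

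By (17) and Lemma 6, $\mathcal LF<0$ where $eY>0$. Where $eY=0$ we have $\mathcal LP^k=0$, and (16) extends by continuity to
$$2f\,\mathcal TC=3ne^2\quad\text{if }Y=0,\qquad 2f\,\mathcal TC=nZY(1-Z^3)\quad\text{if }e=0 .$$
Thus $\mathcal LF<0$ everywhere except at $(\tau,w)=(0,-1)$, where it vanishes.

Choose a smooth function $\psi$ on $\mathbb R\times[-1,1]$ that equals $-\tau^2$ near $(0,-1)$ and has compact support not containing $(0,1)$. Then $\mathcal L\psi<0$ near $(0,-1)$. By compactness, for small $\eta'>0$ the function $F+\eta'\psi$ is positive and satisfies $\mathcal L(F+\eta'\psi)<0$ everywhere. Set $V=(rs)^g(F+\eta'\psi)$. This function is homogeneous of degree $2g=2-\delta$ and has property 3.

With $H=h(x)-h(y)$ we have
$$(rs)^gP^k=2^{-k}|H|^{2k},\qquad Z=\frac{(r^\beta-s^\beta)^2}{|H|^2},\qquad f=\frac{|H|^2}{(r^\beta+s^\beta)^2}.$$
So, off the diagonal, $(rs)^gF$ is a positive smooth function of $(H,r^\beta,s^\beta)$. The term $\psi$ vanishes when $|\tau|$ is large. Since $\beta>1$, property 1 follows. These formulas also show that $V$ extends continuously by $0$ to the diagonal.

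By homogeneity and compactness, it suffices to check property 2 on $\{R=1\}$ near the diagonal. There $\psi=0$, $|H|$ is comparable to $|x-y|$, and
$$|r^\beta-s^\beta|+|DH|+|D(r^\beta-s^\beta)|\le K|x-y| .$$
Hence $D\log|H|$, $DZ$ and $Df$ are bounded, and the corresponding full gradients are $O(|x-y|^{-1})$. This gives property 2. ∎

## 6. Uniqueness for $1<\delta<2$

Take $V$ from Proposition 4. It satisfies (8). We set $LV=0$ on the diagonal and on $\{rs=0\}$. We must show that $V(X,X')$ gains nothing when both solutions are at the origin.

Choose smooth cutoffs $\theta_N(R)\in[0,1]$, equal to $0$ for $R\le2^{-2N}$ and to $1$ for $R\ge2^{-N}$, with $|R\theta_N'|+|R^2\theta_N''|\le K/N$. Let $U=\theta_NV$ and $\mathcal S_N=\{2^{-2N}\le R\le2^{-N}\}$. By (9), property 2 and $LR^2=2\delta$,
$$L_vU\le-\theta_N|LV|+K_0(1+r^{-1}+s^{-1})U+\frac KN\frac V{R^2}1_{\mathcal S_N}\tag{20}$$
for $x\ne y$ and $rs>0$.

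**Itô's formula for $U$.** Let $U_j=\phi(j|x-y|)U$, where $\phi$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$. Then $U_j$ is $C^1$, and its second derivatives are locally $O(r^{-1}+s^{-1})$. Since $d\ge2$, its mollifications obey the same bound uniformly. As $\int_0^T(r^{-1}+s^{-1})dt<\infty$, dominated convergence gives Itô's formula for $U_j(X,X')$.

By (7), the set $\{t\le T:R_t\ge2^{-2N},\ X_t\ne X_t'\}$ is compact. So, path by path, $|X-X'|$ is bounded below on it. Letting $j\to\infty$ gives Itô's formula for $U(X,X')$, with both integrands set to $0$ on the diagonal.

**The estimate.** We have $U\ge0$ and $U(X_0,X_0')=0$. Hence (20), localization and Fatou's lemma give
$$\mathbb E\big[M_T(\theta_NV)(X_T,X_T')\big]+\mathbb E\int_0^TM\theta_N|LV|\,dt\le I_N:=\frac KN\,\mathbb E\int_0^TM\frac V{R^2}1_{\mathcal S_N}\,dt .\tag{21}$$
Apply (R2) to $X$ and $X'$ on each of the $N$ dyadic shells that form $\mathcal S_N$. For $0<\epsilon\le1$ this yields
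$$\mathbb E\int_0^TR^{-\delta}\,1_{\mathcal S_N}1_{\{r\wedge s\le\epsilon R\}}\,dt\le KN\epsilon^\delta .\tag{22}$$
Since $V/R^2\le KR^{-\delta}$, the case $\epsilon=1$ shows that $\sup_NI_N<\infty$. By (21) and Fatou's lemma,
$$\mathbb E\int_0^TM|LV|\,dt<\infty .\tag{23}$$

We now use the strict inequality $LV<0$. On the compact set $\{R=1,\ V\ge\epsilon,\ r\wedge s\ge\epsilon\}$, the function $|LV|$ has a positive lower bound. By homogeneity,
$$\frac V{R^2}\le K_\epsilon|LV|+\epsilon R^{-\delta}+KR^{-\delta}1_{\{r\wedge s\le\epsilon R\}},$$
with $K$ independent of $\epsilon$. By (22) and (23), $\limsup_NI_N\le K(\epsilon+\epsilon^\delta)$ for every $\epsilon$. Hence $I_N\to0$.

Now (21) gives $\mathbb E[M_TV(X_T,X_T')]=0$, so $X_T=X_T'$ a.s. As $T$ is arbitrary and paths are continuous, pathwise uniqueness holds. This completes the proof of Theorem 2. ∎

**Proof of Corollary 3.** Near $x_i\in\Sigma$ we have $|b|\le K/|x-x_i|$ and $\alpha_i>1-d$, so (4) also holds at $x_i$. Theorem 1 therefore gives a global weak solution from every point.

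Every point has a neighbourhood on which (2) coincides with a strongly well-posed equation. At $x_i\in\Sigma$, use a translate of (5), with $v$ a bounded Lipschitz extension of $\frac12\nabla\phi_i$. At other points, use the coefficients $\psi\sigma+(1-\psi)I$ and $\psi b$, where $\psi$ is a cutoff supported off $\Sigma$. These are uniformly nondegenerate, satisfy (3), and are those of Brownian motion outside a compact set. By [Zh, Theorem 1.1], the modified equation has a pathwise unique strong solution.

A solution of (2), stopped on leaving such a neighbourhood, can be continued as a solution of the modified equation. Hence two solutions of (2) that agree up to a finite stopping time agree for a positive further time. Their first separation time is therefore infinite. The Yamada–Watanabe theorem gives strong existence. ∎
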